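\documentclass[a4paper,USenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\newcommand{\Real}{\mathbb{R}}
\newcommand{\VD}{\mathsf{VD}}
\newcommand{\FVD}{\mathsf{FVD}}
\newcommand{\CVD}{\mathsf{CVD}}
\newcommand{\mCVD}{\overline{\mathsf{CVD}}}
\newcommand{\arr}{\mathcal{A}}

\title{Counting the Vertices of Higher-Order Color Voronoi Diagrams by Differences of Squares}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Color Voronoi Diagrams and Differences of Squares}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{higher-order Voronoi diagrams, color Voronoi diagrams, double counting}

\begin{document}

\maketitle

\begin{abstract}
Bae, Oliver, and Papadopoulou determined the exact number of vertices in the minimal and maximal order-$k$ color Voronoi diagrams of $n$ sites, under three counting conditions on ordinary Voronoi diagrams. Their formula gives the tight bound $4k(n-k)-2n$ for the two diagrams together. We prove the same formula, under the same conditions, by one double count. The conditions are added up over all sets of colors, with signed weights read from the difference table of the squares. This turns the order-$1$ count $2n-4$ into $2n(2k-1)-4k^2$, which is the bound. No random sampling, linear system, or binomial identity is needed. We also prove the bound for point sites under any convex distance function, without using colored $j$-facets or abstract Voronoi diagrams.
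\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a set $S$ of $n$ \emph{sites}, a continuous distance function $\delta_s\colon\Real^2\to\Real$ for each $s\in S$, and a coloring $\kappa\colon S\to K=\{1,\ldots,m\}$ that uses every color. The distance from a point $x$ to a color $i$ can be measured to the nearest or to the farthest site of that color:
\[
 d_i(x):=\min_{\kappa(s)=i}\delta_s(x),\qquad
 \bar d_i(x):=\max_{\kappa(s)=i}\delta_s(x).
\]
Fix $1\le k\le m-1$. The \emph{order-$k$ minimal color Voronoi diagram} $\CVD_k(S)$ subdivides the plane according to which $k$ colors have the smallest values $d_i(x)$. The \emph{maximal} diagram $\mCVD_k(S)$ does so according to which $k$ colors have the largest values $\bar d_i(x)$. Several familiar diagrams arise in this way.
\begin{itemize}
\item Order $1$ gives the nearest-site diagram $\VD(S)$ and the farthest-site diagram $\FVD(S)$, with the edges between equally colored sites erased.
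\item When $m=n$, we get the ordinary Voronoi diagrams of orders $k$ and $n-k$.
\item Order $m-1$ gives the farthest color diagram~\cite{HKS} and the Hausdorff diagram~\cite{EGS}.
\end{itemize}

Bae, Oliver, and Papadopoulou~\cite{BOP25} introduced the diagrams for general $k$ and counted their vertices. This paper gives a short proof of their main theorem, which has two parts.
\begin{enumerate}[(1)]
\item Suppose the ordinary diagrams of the subsets of $S$ satisfy three numerical conditions, \textbf{V1}--\textbf{V3}. Then $\CVD_k(S)$ and $\mCVD_k(S)$ together have exactly $4k(n-k)-2n$ vertices, less an explicit nonnegative term that vanishes for $m=n$. There is also an exact formula for each diagram alone (Theorem~\ref{thm:main}).
\item The upper bound $4k(n-k)-2n$ holds for point sites under every convex distance function, and so under every $L_p$ metric with $1\le p\le\infty$ (Theorem~\ref{thm:convex}).
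\end{enumerate}
The algorithms of~\cite{BOP25}, its refinements for polygonal metrics, and its asymptotic bounds on levels are not treated here.

For uncolored points in the Euclidean plane, the exact count goes back to Lee~\cite{Lee}, who used induction on the order; see also Edelsbrunner~\cite[Chapter~13]{Ede}. Bohler et al.~\cite{BCK} extended this induction to abstract Voronoi diagrams. Clarkson and Shor~\cite{CS} obtained the count by random sampling, and Claverol et al.~\cite{CHHM} by moving the points continuously.

For colored sites, the proof in~\cite{BOP25} follows Clarkson and Shor. Sampling $r$ colors, for each $r$, produces a triangular linear system in the numbers of vertices of all orders. A solution is exhibited and checked by three binomial summations. Each of the three conditions leads to such a system, and the solutions for two consecutive orders are then added. The sequel~\cite{BOP26} adapts the same technique to abstract Voronoi diagrams.

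We keep the starting observation of~\cite{CS,BOP25}: a vertex appears in the ordinary diagram of a set of colors exactly when that set contains its defining colors and avoids its conflicting colors. The rest is replaced by the following remark. The third differences of the sequence $k^2,\ldots,9,4,1,0,0,\ldots$ vanish except for two consecutive ones, and these two ones mark precisely the three-colored vertices of order $k$. The first and second differences turn out to be the coefficients of the correction term. The rule that generates the difference table is all we need to add up the conditions with the right weights.

Section~\ref{sec:arr} describes the vertices to be counted, and Section~\ref{sec:weights} defines the weights. Parts (1) and (2) are proved in Sections~\ref{sec:general} and~\ref{sec:convex}, and Section~\ref{sec:conclusion} collects some remarks.

\section{Color Voronoi vertices in arrangements}\label{sec:arr}

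Let $\arr$ be the arrangement in $\Real^3$ of the graphs of $d_1,\ldots,d_m$. For a point $v=(x,r)\in\Real^2\times\Real$, define its \emph{conflicting colors}, \emph{defining colors}, and \emph{defining sites} by
\begin{gather*}
 C(v):=\{i\mid d_i(x)<r\},\qquad D(v):=\{i\mid d_i(x)=r\},\\
 T(v):=\{s\mid \delta_s(x)=d_{\kappa(s)}(x)=r\}.
\end{gather*}
Thus $D(v)=\kappa(T(v))$. The \emph{type} of $v$ is $(c,j):=(|D(v)|,|C(v)|)$. The point $v$ is a \emph{vertex} of $\arr$ if $|T(v)|\ge3$, and it lies on an \emph{edge} if $|T(v)|=2$. An unbounded edge has one or two \emph{ends} at infinity, which inherit the sets $C$ and $D$ and the type of its points.

When the colors are sorted by $d_i(x)$, those of $D(v)$ occupy positions $j+1,\ldots,j+c$. The edges and vertices of $\CVD_k(S)$ are where positions $k$ and $k+1$ are tied. So the vertices of $\CVD_k(S)$ are the projections of those vertices of $\arr$ whose type satisfies
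\begin{equation}\label{eq:rank}
 j<k<j+c.
\end{equation}
As in~\cite{BOP25}, this includes the points of degree two at which one site takes over from another of the same color. It does not include bends within the bisector of two sites.

Until Section~\ref{sec:convex} we assume \emph{general position}, also as in~\cite{BOP25}. The graphs of the functions $\delta_s$, which we call \emph{surfaces}, meet transversally: two in finitely many curves, three in finitely many points, and four nowhere. Statements that do not mention ends will use only the last two properties. Now every vertex has $c\le3$, and \eqref{eq:rank} selects the types $(3,k-1)$, $(3,k-2)$, and $(2,k-1)$.

Let $v_{c,j}$ and $u_{c,j}$ be the numbers of vertices and ends of type $(c,j)$ in $\arr$. For $S'\subseteq S$, let $v_0(S')$ and $u_0(S')$ be the numbers of vertices and ends of $\VD(S')$, which we identify with the lower envelope of the surfaces of $S'$. For $R\subseteq K$, write $S_R:=\kappa^{-1}(R)$. Here is the observation that we take from~\cite{CS,BOP25}.

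\begin{lemma}\label{lem:appear}
For $R\subseteq K$, the vertices and ends of $\VD(S_R)$ are exactly the vertices and ends $v$ of $\arr$ with $D(v)\subseteq R\subseteq K\setminus C(v)$.
\end{lemma}
\begin{proof}
No surface of $S_R$ passes below a point $v$ if and only if $R\cap C(v)=\emptyset$. In that case, the surfaces of $S_R$ through $v$ are those of $T(v)\cap S_R$. There are three of them if and only if $|T(v)|=3$ and $D(v)\subseteq R$. For ends, argue in the same way with two surfaces, at points of their intersection curve beyond all triple points.
\end{proof}

Replacing every $\delta_s$ by $-\delta_s$ exchanges $\CVD_k$ with $\mCVD_k$, and $\VD$ with $\FVD$. A bar over a symbol, as in $\overline{\arr}$, $\bar v_{c,j}$, or $\bar u_0$, denotes its maximal counterpart.

\section{Signed weights on sets of colors}\label{sec:weights}

For integers $c,j\ge0$, define
\begin{equation}\label{eq:w}
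 w(0,j):=\max\{k-j,0\}^2,\qquad w(c+1,j):=w(c,j)-w(c,j+1).
\end{equation}
The first four rows of this difference table are
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
 w(c,j) & j\le k-3 & j=k-2 & j=k-1 & j\ge k\\ \hline
 c=0 & (k-j)^2 & 4 & 1 & 0\\
 c=1 & 2k-2j-1 & 3 & 1 & 0\\
 c=2 & 2 & 2 & \mathbf{1} & 0\\
 c=3 & 0 & \mathbf{1} & \mathbf{1} & 0
\end{array}
\end{equation}
The bold entries are at the three vertex types of $\CVD_k(S)$. Give each set $R\subseteq K$ the weight
\[ \mu(R):=w(|R|,m-|R|), \]
which may be negative. Every row of the table vanishes for $j\ge k$, and $k\le m-1$. Hence $\mu(R)=0$ whenever $|R|\le1$.

\begin{lemma}\label{lem:interval}
For disjoint sets $D,C\subseteq K$, we have
$\sum_{D\subseteq R\subseteq K\setminus C}\mu(R)=w(|D|,|C|)$.
\end{lemma}
\begin{proof}
If $D\cup C=K$, this is the definition of $\mu$. Otherwise, pick a color outside $D\cup C$ and split the sum according to whether $R$ contains it. By induction on $|K\setminus(D\cup C)|$, the two parts are $w(|D|+1,|C|)$ and $w(|D|,|C|+1)$. By \eqref{eq:w}, they add up to $w(|D|,|C|)$.
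\end{proof}

\begin{lemma}\label{lem:sums}
With $R$ ranging over all subsets of $K$,
\begin{align*}
 \sum_R\mu(R)&=k^2, &
 \sum_R\mu(R)\,v_0(S_R)&=\sum_{c,j}w(c,j)\,v_{c,j},\\
 \sum_R\mu(R)\,|S_R|&=(2k-1)n, &
 \sum_R\mu(R)\,u_0(S_R)&=\sum_{c,j}w(c,j)\,u_{c,j}.
\end{align*}
The two identities on the right also hold with bars.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:interval}, the sum of all weights is $w(0,0)=k^2$. A site $s$ is counted in $|S_R|$ when $\kappa(s)\in R$, so it contributes $w(1,0)=2k-1$. By Lemma~\ref{lem:appear}, a vertex or end $v$ is counted when $D(v)\subseteq R\subseteq K\setminus C(v)$, so it contributes $w(|D(v)|,|C(v)|)$.
\end{proof}

\section{The exact count under general distance functions}\label{sec:general}

The conditions of~\cite{BOP25} are the following, each required for all $S'\subseteq S$ with $|S'|\ge2$.
\begin{itemize}
\item[\textbf{V1}] $v_0(S')=2|S'|-2-u_0(S')$.
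\item[\textbf{V2}] $\bar v_0(S')=\bar u_0(S')-2$.
\item[\textbf{V3}] $u_0(S')=\bar u_0(S')$.
\end{itemize}
Together they imply
\begin{equation}\label{eq:base}
 v_0(S')+\bar v_0(S')=2|S'|-4\qquad\text{for all $S'\subseteq S$ with $|S'|\ge2$.}
\end{equation}
Let $N_k$ be the number of vertices of $\CVD_k(S)$. With empty sums equal to zero, put
\[
 Z_k:=2\sum_{j=0}^{k-2}v_{2,j}+\sum_{j=0}^{k-1}(2k-2j-1)\,v_{1,j},
 \qquad
 U_\ell:=\sum_{j=0}^{\ell}\bigl(u_{2,j}+(\ell-j+1)\,u_{1,j}\bigr).
\]

\begin{theorem}[Bae, Oliver, and Papadopoulou~\cite{BOP25}]\label{thm:main}
Let $S$ consist of $n$ sites in $m$ colors, with distance functions in general position, and let $1\le k\le m-1$.
\begin{enumerate}[(i)]
\item Under \textbf{V1}, we have $N_k=2k(2n-k)-2n-Z_k-U_{k-1}-U_{k-2}$.
\item Under \textbf{V2}, we have $\overline N_k=\overline U_{k-1}+\overline U_{k-2}-2k^2-\overline Z_k$.
\item Under \textbf{V1}--\textbf{V3}, or just under \eqref{eq:base}, we have
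\[ N_k+\overline N_k=4k(n-k)-2n-Z_k-\overline Z_k. \]
In particular, $N_k+\overline N_k\le4k(n-k)-2n$, with equality if $m=n$.
\end{enumerate}
\end{theorem}
\begin{proof}
From the table \eqref{eq:table} we read off
\[
 \sum_{c,j}w(c,j)\,v_{c,j}=N_k+Z_k,\qquad
 \sum_{c,j}w(c,j)\,u_{c,j}=U_{k-1}+U_{k-2},
\]
and likewise with bars. Take the hypothesis for $S'=S_R$, multiply it by $\mu(R)$, and sum over $R$. This is legitimate because $\mu(R)\ne0$ implies $|S_R|\ge2$. By Lemma~\ref{lem:sums}, the hypotheses \textbf{V1}, \textbf{V2}, and \eqref{eq:base} become, respectively,
\begin{align}
 N_k+Z_k&=2(2k-1)n-2k^2-U_{k-1}-U_{k-2},\notag\\
 \overline N_k+\overline Z_k&=\overline U_{k-1}+\overline U_{k-2}-2k^2,\notag\\
 N_k+Z_k+\overline N_k+\overline Z_k&=2(2k-1)n-4k^2=4k(n-k)-2n.\label{eq:total}
\end{align}
These are the three formulas. Finally, $Z_k$ and $\overline Z_k$ are nonnegative, and they vanish when no two sites share a color.
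\end{proof}

\section{Point sites under convex distance functions}\label{sec:convex}

Now let $S$ be a set of points and let $\delta_s(x):=\|x-s\|_B$. Here $B\subset\Real^2$ is compact and convex, the origin is interior to $B$, and $\|y\|_B:=\min\{r\ge0\mid y\in rB\}$. We identify a point $(x,r)$, where $r>0$, with the \emph{disk} $x-rB$. A site $s$ is inside, on the boundary of, or outside this disk according as $\delta_s(x)$ is less than, equal to, or greater than $r$. A disk goes \emph{through} the points of its boundary.

We first verify \eqref{eq:base} for generic instances and then, like~\cite{BOP25}, approximate an arbitrary $B$ by smooth bodies.

\subparagraph{Generic instances.}
Call $(B,S)$ \emph{generic} if $B$ is smooth and strictly convex, no three sites are collinear, and no disk goes through four sites. Euclidean points in general position are an example. We use the following classical fact~\cite{IKLM,Ma}: \emph{if $B$ is smooth and strictly convex, then exactly one disk goes through any three non-collinear points.}

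It follows that two distinct disks through points $p$ and $q$ have no third boundary point in common, so they are nested on each side of the line $pq$. The two nestings are opposite. Otherwise one disk would contain the other, the two would have the same outer normals at $p$ and at $q$, and the homothety between them would fix both points. Thus the disks through $p$ and $q$ are linearly ordered, growing on one side of $pq$ and shrinking on the other. As we \emph{sweep} through this order in a generic instance, the sites on the first side enter the disk and those on the second side leave it, one at a time.

The next lemma is the usual count of nearest and farthest Delaunay triangles.

\begin{lemma}\label{lem:generic}
Every generic instance satisfies \eqref{eq:base}.
\end{lemma}
\begin{proof}
The case $|S'|=2$ is trivial. Let $|S'|\ge3$, and let the convex hull of $S'$ have $h$ vertices. Call a triangle on $S'$ \emph{empty} if all other sites of $S'$ are outside the disk through its corners, and \emph{full} if they are all inside. There are $v_0(S')$ empty and $\bar v_0(S')$ full triangles.

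Sweep the disks through two sites $p,q\in S'$. If $pq$ is a hull edge, it bounds exactly one empty triangle. Otherwise, it bounds exactly one on each side if the last exit precedes the first entry, and none if not. So the number of empty triangles covering a moving point changes only across hull edges, where it changes by one. Hence the empty triangles tile the hull. Exchanging entries and exits shows that the full triangles do so too.

An empty triangle contains no site of $S'$ except its corners, and the corners of a full triangle are hull vertices. Summing angles gives $v_0(S')=2(|S'|-h)+(h-2)$ and $\bar v_0(S')=h-2$.
\end{proof}

\subparagraph{Arbitrary instances.}
If the line through two sites is parallel to a segment in the boundary of $B$, their bisector has interior points, and the diagrams are defined only after ties are broken. We break such ties by a slight rotation of $S$. Any angle outside a countable set will do, since $B$ has only countably many boundary segments. So assume that no such pair of sites exists. All other degeneracies are allowed, and the vertices of the diagrams are still given by $|T(v)|\ge3$ and \eqref{eq:rank}.

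The approximation requires that triple points survive small perturbations. We prove this by the argument behind Clarke's inverse function theorem~\cite{Cla}.

\begin{lemma}\label{lem:stable}
Let $p,q,t$ be distinct sites with $\delta_p(x)=\delta_q(x)=\delta_t(x)$, and let $Q$ be a neighborhood of $x$. Any three continuous functions that are uniformly close enough to $\delta_p,\delta_q,\delta_t$ on $Q$ agree at some point of $Q$.
\end{lemma}
\begin{proof}
Let $r>0$ be the common value. For $s\in\{p,q,t\}$, let $g_s$ be any subgradient of the convex function $\delta_s$ at $x$. This means that $\langle g_s,y\rangle\le\|y\|_B$ for all $y$, and $\langle g_s,x-s\rangle=r$. For another site $s'$ of the three, we have $\langle g_{s'},x-s\rangle<r$. Indeed, equality would put $(x-s)/r$ and $(x-s')/r$ on one supporting line of $B$, giving a boundary segment parallel to $ss'$. So each of $g_p,g_q,g_t$ strictly maximizes a linear function among the three, and they are not collinear.

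Subgradients are bounded, and their limits are subgradients. Hence non-collinearity persists when the three subgradients are taken at any three points of a small closed ball $Q'\subseteq Q$ centered at $x$. We claim that $F:=(\delta_p-\delta_t,\delta_q-\delta_t)$ is injective on $Q'$. If $F(y)=F(z)$ with $y\ne z$, then the three differences $\delta_s(y)-\delta_s(z)$ are equal. By the mean value theorem for convex functions, each is $\langle g,y-z\rangle$ for a subgradient $g$ of $\delta_s$ at a point of the segment $yz$. These three subgradients are then collinear, a contradiction.

Being continuous and injective, $F$ maps the boundary of $Q'$ to a curve with winding number $\pm1$ about $F(x)=0$. Every continuous map close enough to $F$ does the same, and so has a zero in $Q'$.
\end{proof}

\begin{theorem}[Bae, Oliver, and Papadopoulou~\cite{BOP25}]\label{thm:convex}
Let $S$ consist of $n$ points in $m$ colors, and let $1\le k\le m-1$. Under any convex distance function, $\CVD_k(S)$ and $\mCVD_k(S)$ have at most $4k(n-k)-2n$ vertices in total. Generic instances with $m=n$ attain this bound.
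\end{theorem}
\begin{proof}
For generic instances, apply Lemma~\ref{lem:generic} and Theorem~\ref{thm:main}(iii). More precisely, give each vertex of type $(c,j)$ in $\arr$ or $\overline\arr$ the \emph{weight} $w(c,j)$. These weights are nonnegative integers by \eqref{eq:table}, and their sum is $4k(n-k)-2n$ by \eqref{eq:total}.

Every instance is a limit of generic ones. First replace $B$ by a nearby smooth and strictly convex body; such bodies are dense~\cite{Sch}. Then move each site in turn off the finitely many lines and disk boundaries determined by the earlier sites. We show that, given a vertex $v$ of $\CVD_k(S)$ and a neighborhood of $v$, the arrangement $\arr$ of every sufficiently close generic instance has a vertex of positive weight in that neighborhood. The same holds for $\mCVD_k(S)$ and $\overline\arr$, with inside and outside exchanged. Applying this to any finite set of vertices, with disjoint neighborhoods within each arrangement, proves the bound.

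Let $v$ have type $(c,j)$ and defining sites $T$. By Lemma~\ref{lem:stable}, the unique disk through any three perturbed sites of $T$ is close to $v$. By continuity, every color of $C(v)$ still has a site inside such a disk, and all sites not in $T\cup S_{C(v)}$ are still outside. If $|T|=3$, this disk is a vertex of type $(c,j)$ and has weight $1$.

For larger $T$, take a hull edge $pq$ of the perturbed set $T$, and sweep the disks through $p$ and $q$ so that the other sites of $T$ enter. Keep the first to enter of each color, and call these $t_0,t_1,\ldots$ in order. Let $\ell$ be the first index such that two of $p,q,t_\ell$ share a color or $j+\ell\ge k-2$. It exists because the list is nonempty and has at least $c-2$ terms, while $j+c-3\ge k-2$ by \eqref{eq:rank}. The colors of $t_0,\ldots,t_{\ell-1}$ differ from those of $p$, $q$, and $t_\ell$. So the disk through $p,q,t_\ell$ is a vertex with $j+\ell$ conflicting colors. Since $j\le k-1$ and $\ell$ is minimal, we have $j+\ell\le k-1$. This vertex has at most two defining colors or satisfies $j+\ell\ge k-2$, and in both cases its weight in \eqref{eq:table} is positive.
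\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The proof of Theorem~\ref{thm:main} uses its hypotheses only for the sets obtained from $S$ by deleting fewer than $k$ color classes. For $k=2$, for instance, the double count reads
\[ N_2+Z_2=(4-m)\,v_0(S)+\sum_{i\in K}v_0(S_{K\setminus\{i\}}). \]

Lemma~\ref{lem:interval} holds for any top row of the table. With the triangular numbers $k(k+1)/2,\ldots,3,1,0,0,\ldots$ in place of the squares, condition \textbf{V1} becomes
\[
 v_{3,k-1}+\sum_{j=0}^{k-1}\bigl(v_{2,j}+(k-j)\,v_{1,j}\bigr)+U_{k-1}=k(2n-k-1),
\]
which is the solution of the corresponding linear system in~\cite{BOP25}. With the top row $w(0,j)=z^j$, where $0<z<1$, the weight $\mu(R)$ is the probability of obtaining $R$ when each color is deleted independently with probability $z$. This link between difference tables and symmetric distributions is familiar from the Hausdorff moment problem and de Finetti's theorem~\cite[Chapter~VII]{Fel}. Allowing negative weights is what lets a single sum isolate a single order.

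Finally, it is asked in~\cite{BOP25} whether the bound on the total survives without \textbf{V3}. For abstract Voronoi diagrams, it holds for each diagram separately~\cite{BOP26}. For the total, it can fail. In coordinates $(\xi,\eta)$, take three sites of distinct colors with distance functions $\xi$, $-\xi$, and $\eta^2-1$. Each bisector is a line or a parabola, and $v_0(S)=\bar v_0(S)=2$, $u_0(S)=2$, and $\bar u_0(S)=4$. So \textbf{V1} and \textbf{V2} hold, but for $k=1$ there are four vertices in total, while $4k(n-k)-2n=2$.

\end{document}
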